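\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\FD}{\operatorname{FD}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\parent}{\operatorname{parent}}

\title{A Time-Optimal Algorithm for\\ Complete Linkage Clustering in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that computes the exact complete linkage
clustering of $n$ points in the Euclidean plane in $O(n\log n)$ time and
linear space. This is optimal, and improves the $O(n\log^2 n)$ bound that
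Krznaric and Levcopoulos obtained in 1995. We also get subquadratic time in
every fixed dimension, and $O(n\log^2 n)$ time in three dimensions for inputs
of polynomial spread.
\end{abstract}

\section{Introduction}

Agglomerative clustering is a standard way to organize data into a hierarchy.
It starts with one cluster per point, and repeatedly merges the two closest
clusters. In \emph{single linkage}, the distance between two clusters is that
of their closest pair of points. In \emph{complete linkage}, it is that of
their farthest pair, so that every step creates a cluster of the smallest
possible diameter. The second rule avoids the long chains that the first one
tends to produce, and it is part of the common statistical packages; see
\cite{Mul11,YWG21} for implementations.

The two rules are quite different algorithmically. Single linkage can be read
off a minimum spanning tree. It takes $O(n\log n)$ time in the plane, and
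near-linear expected time in three dimensions by a recent result of Cheng, Mo
and Ding \cite{CMD26}. For complete linkage, the point pairs that matter depend
on the merges made so far. Two very close points can stay in different
clusters until the last step, and a cluster holding half of the input can take
part in a linear number of merges.

For general dissimilarities, complete linkage takes $O(n^2)$ time
\cite{Epp00,Mul11}. In 1995, Krznaric and Levcopoulos \cite{KL98} gave the
first subquadratic algorithm for the Euclidean plane, with running time
$O(n\log^2 n)$. They later reached the optimal $O(n\log n)$ time, in any fixed
dimension, for the $L_1$ and $L_\infty$ metrics, and for \emph{approximating}
the clustering under the other $L_t$ metrics \cite{KL02}. This left the
complexity of the exact Euclidean problem open. To our knowledge, the planar
bound has not been improved since, and no subquadratic bound has been stated
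for three or more dimensions.

In this paper, we settle the planar case with a deterministic algorithm that
uses $O(n\log n)$ time and $O(n)$ space. The input may be degenerate, and its
\emph{spread} $\Phi$, the ratio of its largest distance to its smallest one,
may be arbitrary. The same framework gives $O(n\log n\log\Phi)$ time in
$\R^3$, and $O(n^{2-2/(\lceil d/2\rceil+1)+\varepsilon})$ expected time in
$\R^d$ regardless of the spread.

Like Krznaric and Levcopoulos, we work from small distances to large ones, and
use the fact that only a constant number of clusters are close to any given
cluster. The difficulty is in measuring the distance from a small cluster to a
large one that keeps growing. The usual solution \cite{BS80} stores the large
cluster in a logarithmic number of static Voronoi diagrams, and pays
$O(\log^2 n)$ time per query point. (For nearest neighbors, Iacono and Nekrich
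\cite{IN25} get logarithmic query time, but with superlogarithmic insertion
time.) We choose the static sets so that they alternate only a few times along
their common convex hull. We then show that a small index, computable in
sublinear time, sends each query to a constant number of them. Finally, we
search for many queries together, so that sets of sizes $m\le N$ are compared
in $O(m\log(2+N/m))$ time. These costs add up to $O(n\log n)$.

Section~\ref{sec:background} collects the tools we use.
Section~\ref{sec:pairs} reduces the clustering to a linear number of farthest
pair computations, and Section~\ref{sec:plane} performs them in optimal time
in the plane. Section~\ref{sec:higher} treats higher dimensions, and
Section~\ref{sec:conclusions} lists some remaining questions.

\section{Background}
\label{sec:background}

Let $P$ be a set of $n$ points in $\R^d$, where $d$ is a constant. Coinciding
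points are merged in advance, so we take the points to be distinct. Our model
is the real RAM, without the floor function on reals. Logarithms are binary.

For nonempty finite sets $A$ and $B$, let $D(A,B)=\max_{a\in A,\,b\in B}|ab|$.
A \emph{run} of complete linkage starts with the partition of $P$ into
singletons. It repeatedly merges two clusters that minimize $D$, with ties
broken arbitrarily, until one cluster is left. The minimum is the
\emph{height} of the merge. Our task is to output the merges of a run, in
order, with their heights. Since $D(A\cup B,C)=\max(D(A,C),D(B,C))$, the
heights never decrease, and each height is the diameter of the cluster being
created. The first merge reveals the closest pair, so the task requires
$\Omega(n\log n)$ time in the algebraic computation tree model \cite{Ben83}.

The \emph{split tree} of $P$ is a binary tree whose leaves are the points. A
node $u$ stands for the set $P_u$ of points below it, and $\sigma(u)$ denotes
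the length of the longest side of the bounding box of $P_u$. The children of
$u$ are obtained by bisecting this side, where all points on the bisecting
hyperplane go to the same child. Thus $\sigma$ drops by a factor of at least
two every $d$ levels, and the bounding box of $P_u$ contains no other point of
$P$. We use the well-separated pair decomposition of Callahan and Kosaraju,
with a sufficiently large constant separation. Part (iv) below is the packing
property of its dumbbells.

\begin{lemma}[\cite{CK95}; see {\cite[Chapters 9 and 11]{NS07}}]
\label{lem:wspd}
In $O(n\log n)$ time and $O(n)$ space, one can compute the split tree, and
$O(n)$ \emph{node pairs} $\{u,v\}$, each with a \emph{length}
$\ell=\ell(u,v)>0$, such that:
\begin{enumerate}
\item[(i)] Every two distinct points are \emph{covered} by exactly one node
pair, meaning that one of them is in $P_u$ and the other is in $P_v$.
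\item[(ii)] We have $\ell\le|xy|\le2\ell$ for all $x\in P_u$ and $y\in P_v$.
Both $P_u$ and $P_v$ have diameter at most $\ell/(16d^2)$.
\item[(iii)] We have $\ell\le c_1\sigma(\parent(u))$ and
$\ell\le c_1\sigma(\parent(v))$, for a constant $c_1\ge1$.
\item[(iv)] For any $t>0$, a cube of side $O(t)$ meets $P_u\cup P_v$ for only
$O(1)$ node pairs of length in $[t,2t]$.
\end{enumerate}
\end{lemma}

Let $X$ be a set of at least three points in the plane, with no three on a
line and no four on a circle. The triangles with vertices in $X$ whose
circumdisks contain $X$ form a triangulation of the polygon $\conv X$ by
diagonals. This is the \emph{farthest-point Delaunay triangulation} $\FD(X)$.
If $X$ is sorted by $x$-coordinate, then $\conv X$ can be computed in linear
time, and hence so can $\FD(X)$ \cite{AGSS89}.

A tree of maximum degree three has a \emph{balanced decomposition}: remove an
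edge so that each side has at most a fixed fraction $\gamma<1$ of the nodes,
and recurse on both sides. The whole decomposition can be computed in linear
time \cite{GHL87}.

Table~\ref{tab:notation}, at the end of the paper, lists our notation.

\section{Point Pairs vs.\ Cluster Pairs}
\label{sec:pairs}

Fix a run, and let $\Cl(t)$ be its partition after all merges of height at
most $t$. The clusters of $\Cl(t)$ have diameter at most $t$, and any two of
them have $D>t$. We first show that they cannot pile up. A locality property
of this kind underlies \cite{KL98,KL02}. We prove the form we need, using the
classification of clusters by shape from Ackermann et al.\ \cite{ABKS14}.

\begin{lemma}
\label{lem:packing}
For every $t>0$, a ball of radius $t$ meets $O(1)$ clusters of $\Cl(t)$.
\end{lemma}

\begin{proof}
Let $M(t)$ be the largest such number. We bound $M(2t)$ in terms of $M(t)$.
Let $k$ be an integer constant to be chosen below, and fix a center. For
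$0\le i\le k$, let $t_i=(1+i/k)t$, let $B_i$ be the ball of radius
$2t(k+1-i)$ around the center, and let $n_i$ be the number of clusters of
$\Cl(t_i)$ that meet $B_i$. Take a grid whose cells have diameter $t/k$. At
most $G$ cells meet $B_0$, where $G$ depends only on $k$ and $d$.

A cluster of $\Cl(t_{i+1})$ that meets $B_{i+1}$ is contained in $B_i$. Either
it is a union of two or more clusters of $\Cl(t_i)$, or it already belongs to
$\Cl(t_i)$. There are at most $n_i/2$ clusters of the first kind. Suppose two
clusters $A,A'$ of the second kind meet exactly the same grid cells. Then
every point of $A'$ is within $t/k$ of a point of $A$, and so
$D(A,A')\le\diam A+t/k\le t_{i+1}$, which is impossible. Hence
$n_{i+1}\le n_i/2+2^G$, and $n_k\le n_0/2^k+2^{G+1}$.

The ball $B_0$ is covered by $O(k^d)$ balls of radius $t$, so
$n_0=O(k^d)\,M(t)$. For a large enough constant $k$, we get
$M(2t)\le M(t)/2+2^{G+1}$. Since $M(t)=1$ for all small $t$, it follows that
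$M(t)\le2^{G+2}$ for all $t$.
\end{proof}

Our algorithm handles the node pairs by increasing length, and performs a
merge as soon as no remaining node pair can affect it.

\begin{defn}
To \emph{resolve} a node pair $\{u,v\}$ is to compute $|A\cap P_u|$,
$|B\cap P_v|$ and $D(A\cap P_u,B\cap P_v)$, for all current clusters $A$ that
meet $P_u$ and $B$ that meet $P_v$.

Two distinct current clusters $A,B$ have a \emph{record} if some point pair of
$A\times B$ is covered by a resolved node pair. The record stores the
\emph{count} of such point pairs, and its \emph{value} is their largest
distance. It is \emph{complete} if its count is $|A||B|$.
\end{defn}

The value of a complete record is $D(A,B)$. Algorithm~\ref{alg:main}
maintains the records correctly, because by Lemma~\ref{lem:wspd}(i) no point
pair is counted twice.

\begin{algorithm}[t]
\caption{\sc Complete Linkage}
\label{alg:main}
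\begin{algorithmic}
\REQUIRE A set $P$ of $n$ points in $\R^d$
\ENSURE The merges of a run of complete linkage on $P$
\STATE Compute the node pairs and sort them by length.
\STATE Start with singleton clusters and no records.
\WHILE{there are at least two clusters}
\STATE $h\leftarrow$ the least value of a complete record ($\infty$ if none).
\STATE $\ell\leftarrow$ the least length of an unresolved node pair ($\infty$
if none).
\IF{$\ell\le h$}
\STATE Resolve this node pair $\{u,v\}$.
\FOR{all clusters $A$ meeting $P_u$ and $B\ne A$ meeting $P_v$}
\STATE In the record of $A,B$ (created if needed), add
$|A\cap P_u||B\cap P_v|$ to the count, and raise the value to
$D(A\cap P_u,B\cap P_v)$ if it is smaller.
\ENDFOR
\ELSE
\STATE Merge the two clusters $A,B$ of a complete record of value $h$.
\STATE Delete their record. Combine the records of $A,C$ and $B,C$, wherever
one of them exists, by adding the counts and keeping the larger value.
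\ENDIF
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:main}
Algorithm~\ref{alg:main} computes a run of complete linkage. Whenever it
resolves a node pair $\{u,v\}$, only $O(1)$ clusters meet $P_u\cup P_v$. Apart
from resolving node pairs, it uses $O(n\log n)$ time and $O(n)$ space, and it
can report the current cluster of a point in constant time.
\end{lemma}

\begin{proof}
Two clusters without a complete record have a point pair that is covered by an
unresolved node pair, so their distance is at least $\ell$. Hence, when
$h<\ell$, the closest pairs of clusters are exactly the complete records of
value $h$. Thus every merge is legal.

Let $r=\min(h,\ell)$ in some iteration. Any two current clusters are at
distance at least $r$, and this stays true after further merges. In
particular, $r$ never decreases from one iteration to the next. Therefore all
current clusters have diameter at most $r$, and all resolved node pairs have
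length at most $r$. Since all remaining merges have height at least $r$, the
current partition is a coarsening of $\Cl(r/2)$. By Lemma~\ref{lem:packing}, a
ball of radius $3r$ meets $O(1)$ current clusters.

If $\{u,v\}$ is being resolved, then $r=\ell(u,v)$, and $P_u\cup P_v$ lies in
such a ball. If $A$ and $B$ have a record, then $B$ meets the ball of radius
$3r$ around any point of $A$. So each cluster has $O(1)$ records, which we
keep in a list, and each of the $O(n)$ iterations changes $O(1)$ records. We
keep the complete records in a heap. We also label each point with its
cluster, and relabel the smaller cluster in each merge. All this takes
$O(n\log n)$ time.
\end{proof}

All the closest pairs of clusters are in the heap when a merge is made. Hence
a prescribed tie-breaking rule, such as the lexicographic one on the smallest
point indices of the clusters, can be built into the heap order.

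The next lemma tells us how much time we may spend on a node pair. Let
\[
\cost(m,N)=m\log(2+N/m).
\]
This function increases in both arguments. By concavity of the logarithm,
\begin{equation}
\label{eq:jensen}
\textstyle\sum_i\cost(m_i,N_i)\le\cost\bigl(\sum_i m_i,\sum_i N_i\bigr).
\end{equation}
From now on, we name the nodes of a node pair so that $|P_v|\le|P_u|$.

\begin{lemma}
\label{lem:budget}
The sum of $\cost(|P_v|,|P_u|)$ over all node pairs is $O(n\log n)$.
\end{lemma}

\begin{proof}
Let $\phi(x)=x\log x$ and $g(a,b)=\phi(a+b)-\phi(a)-\phi(b)$. The function $g$
is nonnegative and increasing in both arguments. For $m\le N$ we have
$g(m,N)\ge m\log(1+N/m)\ge\cost(m,N)/2$. So it suffices to sum $g$.

For the analysis only, take nested grids, with cells of side $2^j$ at level
$j$. Translate them all by one vector, chosen uniformly in a cell of the
highest level used below. A set of diameter $\delta$ fails to lie in a single
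cell of level $j$ with probability at most $d\delta/2^j$. Let
$c=\lceil\log(16d^2)\rceil$. The \emph{gain} of a cell $Q$ of level $j+c$ is
\[
\phi(|P\cap Q|)-\sum_{Q'}\phi(|P\cap Q'|),
\]
where $Q'$ ranges over the cells of level $j$ inside $Q$. The sum of
$\phi(|P\cap Q|)$ over the cells of a level is nondecreasing in the level, and
lies between $0$ and $n\log n$. So the total gain of all cells is at most
$cn\log n$.

For a node pair of length $\ell$, choose $j$ with $\ell/(2d)\le2^j<\ell/d$.
Call the pair \emph{good} if each of $P_u$ and $P_v$ lies in a single cell of
level $j$, and their union lies in a single cell $Q$ of level $j+c$. By
Lemma~\ref{lem:wspd}(ii), this fails with probability at most
$\frac18+\frac18+\frac14=\frac12$. For a good pair the two small cells are
distinct, as their diameter is less than $\ell$. Since $\phi$ is superadditive
and $g$ is increasing, the gain of $Q$ is at least $g(|P_v|,|P_u|)$.

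By Lemma~\ref{lem:wspd}(iv), each cell $Q$ is used by $O(1)$ node pairs. Hence
the sum of $g$ over the good pairs is always $O(n\log n)$. Its expectation is
at least half of the sum over all pairs.
\end{proof}

Note that we cannot afford to read $P_u$. For points at geometrically growing
distances from the origin, the sum of $|P_u|$ is quadratic.

\section{Efficient Algorithm Using Blocks and Bundles}
\label{sec:plane}

In this section $d=2$. We show how to resolve each node pair within the budget
of Lemma~\ref{lem:budget}, using structures that take $O(n\log n)$ time to
build in total.

The geometric routines of this section only have to name a farthest pair of
points, whose distance is then computed from the input. Each of their tests is
the sign of a polynomial of constant degree in the coordinates of a constant
number of points. We run them on a symbolic perturbation of $P$ \cite{EM90},
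at a constant factor overhead. A farthest pair after the perturbation is also
one before it. We may therefore assume that no two points share a coordinate,
no three are on a line, and no four are on a circle.

\subsection{Searching One Polygon}

A farthest-point Voronoi diagram is a tree, and one can search it with a
balanced decomposition, as done by Aronov et al.\ \cite{ABD18}. We need a
batched version of this search.

\begin{lemma}
\label{lem:side}
Let a disk with center $w$ contain $X$, and have two points $a,b$ on its
boundary. For any point $q$, one of the two closed halfplanes $H$ bounded by
the line $ab$ satisfies
\[
|qx|\le\max(|qa|,|qb|)\qquad\text{for all }x\in X\cap H.
\]
Such an $H$ can be chosen from the position of $q$ (left, on, or right) with
respect to the lines $aw$ and $bw$.
\end{lemma}

\begin{proof}
If $q=w$, both halfplanes work. Otherwise, let $q^*$ be the point of the
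circle that is farthest from $q$, and choose $H$ so that $q^*$ is not in its
interior. The part of the disk in $H$ is the convex hull of an arc from $a$ to
$b$. The distance from $q$ is convex, so over this part it is maximized on the
arc. Its only local maximum along the circle is $q^*$, so over the arc it is
maximized at $a$ or at $b$.

The points $q$ and $q^*$ lie on opposite rays from $w$. Thus the position of
$q$ with respect to the two lines determines whether $q^*\in\{a,b\}$, and if
not, which open arc between $a$ and $b$ contains $q^*$.
\end{proof}

\begin{defn}
Cut $\conv X$ along some diagonals of $\FD(X)$, so that every face is bounded
by at most three of them. Store with each of these diagonals the circumdisk of
an incident triangle of $\FD(X)$. A \emph{search tree} for $X$ is a balanced
decomposition of the dual tree of the faces. It is \emph{full} if all the
diagonals of $\FD(X)$ are used.
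\end{defn}

A node of a search tree is a convex subpolygon, an internal node is split by a
diagonal $ab$, and a leaf is a face. We \emph{route} a point $q$ from the root
to a leaf by always dropping the child that lies in the halfplane $H$ of
Lemma~\ref{lem:side}. A vertex lost in this step is no farther from $q$ than
one of $a$ and $b$, and both of these are kept. So some vertex of the final
face is a farthest point of $X$ from $q$. A full search tree is built in
linear time from the sorted set, and its faces are triangles. Sets of one or
two points need no tree, and we search them directly.

A sequence of points is \emph{monotone} for $X$ if, for every line through a
point of $X$, the position of the points (left, on, right) changes
monotonically along the sequence. This property is inherited by subsequences
and by subsets of $X$.

\begin{lemma}
\label{lem:batch}
An array of $m$ points that is monotone for $X$ can be routed through a search
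tree for $X$ with $N$ leaves in $O(\cost(m,N))$ time.
\end{lemma}

\begin{proof}
We route intervals of the array, starting with the whole array at the root.
The two lines of a node determine at most four places in the whole array where
a position changes. When an interval of $s$ points reaches the node, we find
those places inside it by binary search, in $O(1+\log s)$ time. We cut the
interval there, and pass each subinterval to the appropriate child.

Give a node rank $i$ if its number of leaves is in
$(\gamma^{i+1}N,\gamma^iN]$. Ranks strictly increase along a path from the
root. Thus there are $O(\gamma^{-i})$ nodes of rank at most $i$, and the
intervals that reach nodes of rank $i$ are pairwise disjoint. These intervals
were cut by nodes of smaller rank, so their number is
$k_i\le\min(m,O(\gamma^{-i}))$. By concavity, they are handled in
$O(k_i(2+\log(m/k_i)))$ time.

This sums to $O(m)$ over the ranks with $\gamma^{-i}\le m$. There are
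$O(\log(2+N/m))$ other ranks, and each takes $O(m)$ time. Listing the points
at the leaves takes $O(m)$ time as well.
\end{proof}

\begin{lemma}
\label{lem:front}
Let $\{u,v\}$ be a node pair, and let $Y\subseteq P_v$ be nonempty and sorted
by $x$-coordinate. In $O(|Y|)$ time we can find a sequence $Y^*$ of points of
$Y$ that is monotone for $P_u$, and such that $D(X,Y^*)=D(X,Y)$ for every
nonempty $X\subseteq P_u$.
\end{lemma}

\begin{proof}
Let $e$ be the vector from some point of $P_u$ to some point of $P_v$. By
Lemma~\ref{lem:wspd}(ii), every vector $y-x$ with $x\in P_u$ and $y\in P_v$ is
within $2^\circ$ of $e$. Rotate a direction counterclockwise through the range
within $45^\circ$ of $e$, and let $Y^*$ list the vertices of $\conv Y$ in the
order in which they become extreme. If $y$ is a farthest point of $Y$ from
$x\in P_u$, then $y$ is extreme in the direction $y-x$. So $y\in Y^*$.

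Consecutive points $y,y'$ of $Y^*$ span a hull edge whose outer normal is
within $45^\circ$ of $e$. For every $x\in P_u$, this normal has a positive
inner product with $y-x$, and so $xyy'$ is a left turn. Hence, as seen from
$x$, the sequence advances strictly counterclockwise within a cone of angle
$4^\circ$. This implies that it is monotone.
\end{proof}

\subsection{How the Nodes Grow}

We apply the binary decomposition of Bentley and Saxe \cite{BS80} along the
heavy paths \cite{ST83} of the split tree. At each internal node, call the
child with more points \emph{heavy} (breaking ties arbitrarily), and the other
child \emph{light}. Order the leaves by always visiting the heavy child first.
Every set $P_u$ is now an interval, and all the nodes of a heavy path start at
the same leaf.

\begin{defn}
Cut the interval $P_u$ into \emph{blocks}, whose sizes are the powers of two
in the binary expansion of $|P_u|$, largest first. A \emph{bundle} of $u$ is
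the union of its blocks of sizes $2^b$ with $(3/2)^j\le b<(3/2)^{j+1}$, for
one integer $j\ge0$, if there are any. A block of size one is a bundle by
itself.
\end{defn}

Nodes of the same heavy path share their common blocks and bundles. On a given
path, a block of size $2^b$ is determined by $\lfloor|P_u|/2^b\rfloor$. Hence
the nodes that share it are consecutive, and they share all the earlier blocks
too. In particular, a bundle is determined by its last block. If this block
has size $2^b$, then the bundle has size $S<2^{3b/2+1}$. That is,
\begin{equation}
\label{eq:last}
\text{the last block of a bundle of size $S$ has size $\Omega(S^{2/3})$.}
\end{equation}

\begin{lemma}
\label{lem:blocks}
The total size of the distinct blocks, summed over all heavy paths, is
$O(n\log n)$.
\end{lemma}

\begin{proof}
Consider a heavy path whose nodes have sizes $1=L_0<L_1<\dots<L_t=N$. Its
light subtrees have sizes $m_i=L_i-L_{i-1}\le N/2$. Fix $b\le\log N$, and
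suppose that $\lfloor L_i/2^b\rfloor$ takes $\nu$ distinct values, at indices
$i_1<\dots<i_\nu$. Then $L_{i_{j+2}}-L_{i_j}>2^b$, so the terms
$\min(m_i,2^b)$ with $i_j<i\le i_{j+2}$ add up to at least $2^b$. Summing over
odd $j$, we see that the blocks of size $2^b$ have total size at most
\[
\nu2^b\le2^{b+1}+2\sum_i\min(m_i,2^b).
\]
The sum over $b$ is $O(1+\sum_i m_i\log(N/m_i))$, as $N=1+\sum_i m_i$.

Charge $\log(N/m_i)$ to each point of the $i$th light subtree. The root of
this subtree is the top of its own heavy path. So the charges to a point
telescope, and they add up to at most $\log n$.
\end{proof}

A halfplane \emph{separates} two points if it contains exactly one of them.

\begin{lemma}
\label{lem:halfplanes}
For a bundle of size $S\ge2$, we can find in $O(\log^2 S)$ time a set of
$O(\log^2 S)$ axis-parallel halfplanes, such that any two points in different
blocks of the bundle are separated by one of them.
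\end{lemma}

\begin{proof}
Let $p$ be the first leaf of one of the $O(\log S)$ blocks. Let
$v_1,v_2,\dots$ be the light nodes on the path from $p$ to the root, and let
$u_i$ be the sibling of $v_i$. The intervals $P_{u_1},P_{u_2},\dots$ cover the
leaves before $p$, from right to left, and
$|P_{u_i}|\ge|P_{v_i}|\ge2^{i-1}$. So the first $O(\log S)$ of them cover the
part of the bundle before $p$. We reach each of them in constant time, using
pointers to the tops of the heavy paths, and we take the four halfplanes that
define its bounding box. A point of the bundle before $p$ lies in one of these
boxes, while a point at or after $p$ lies in none of them.
\end{proof}

When a block is first needed for resolving a node pair, we split it into
\emph{pieces} according to the current clusters. By Lemma~\ref{lem:main} there
are $O(1)$ pieces. For each piece we store its convex hull in an array, and we
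build a full search tree. When a bundle is first needed, we group the pieces
of its blocks into $O(1)$ \emph{parts}, again according to the current
clusters. Clusters only merge, so a piece or a part stays inside one cluster
from then on, and is never split again.

\subsection{Searching Many Polygons at Once}

A part can have a logarithmic number of pieces, and we cannot search them all.
The following lemma is the main step of the algorithm. The three rounds in its
proof follow the pattern of Clarkson's algorithm for linear programming
\cite{Cla95}, where adding all the violated constraints gains one constraint
of the optimal basis.

\begin{lemma}
\label{lem:index}
Let $X$ be a part of a bundle of size $S$, with $|X|\ge3$. Given the hulls and
the full search trees of its pieces, we can build in $O(S^{2/3})$ time a
search tree for $X$, called its \emph{index}, in which every leaf points to
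$O(1)$ pieces of $X$ that together contain all the vertices of its face.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_k$ be the pieces of $X$, where $k=O(\log S)$. Take the
halfplanes of Lemma~\ref{lem:halfplanes} that separate some two points of $X$.
If there are none, then $X$ lies in one block, and a single leaf will do.
Otherwise, \emph{mark} the edges of $\conv X$ whose endpoints are separated by
one of these halfplanes. Each halfplane marks exactly two edges, so the number
$K$ of marked edges satisfies $2\le K=O(\log^2 S)$. The endpoints of an
unmarked edge lie in the same block.

\medskip\noindent\emph{Finding the marked edges.}
An edge marked by a halfplane $H$ is, for some $i$ and $j$, an outer common
tangent of the hull vertices of $X_i$ inside $H$ and the hull vertices of
$X_j$ outside $H$. These are two convex chains, which can be located by binary
search. They are separated by a line, so their outer tangents can be found in
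$O(\log S)$ time \cite{OvL81}. Let $E$ be the set of all the tangent points,
over all $H$, $i$ and $j$. The two edges marked by $H$ are edges of $\conv E$,
and so they are the two edges of $\conv E$ whose endpoints $H$ separates. Thus
we find all the marked edges in $O(\log^5 S)$ time.

\medskip\noindent\emph{Junctions.}
An edge is \emph{beyond} a side of a triangle if it lies in the closed
halfplane that is bounded by this side and does not contain the triangle. Call
a triangle a \emph{junction} if there is a marked edge beyond each of its
three sides. We claim that
\begin{equation}
\label{eq:count}
\FD(Z)\text{ has exactly $K-2$ junctions whenever }E\subseteq Z\subseteq X.
\end{equation}
Indeed, the marked edges are edges of $\conv Z$. Take the dual tree of
$\FD(Z)$, with an additional leaf for each hull edge, and consider the
smallest subtree that connects the $K$ marked leaves. The junctions are its
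nodes of degree three, and there are $K-2$ of those.

\medskip\noindent\emph{Finding the junctions of $\FD(X)$.}
Call a node in the search tree of a piece \emph{large} if it has more than
$\sqrt S$ leaves. Counting by ranks, as in Lemma~\ref{lem:batch}, each piece
has $O(\sqrt S)$ large nodes. Let $Z_0$ consist of $E$, the endpoints of the
diagonals of all large nodes, and all pieces of at most two points.

For $t=0,1,2$, compute $\FD(Z_t)$ and its junctions. Route the circumcenter of
each junction through the search tree of each piece, stopping at the first
node that is not large. Add the $O(\sqrt S)$ vertices of each such node to
$Z_t$, and call the resulting set $Z_{t+1}$. A hull vertex that is lost during
this routing is no farther from the circumcenter than some point of $Z_0$, and
so it lies in the circumdisk. Every vertex of $\conv X$ is a hull vertex of
its piece. Hence $Z_{t+1}$ contains every vertex of $\conv X$ that lies
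outside the circumdisk of some junction of $\FD(Z_t)$.

Let $\tau$ be a junction of $\FD(X)$ that has a vertex outside $Z_t$, and let
$Z'$ be $Z_t$ together with the vertices of $\tau$. Then $\tau$ is a junction
of $\FD(Z')$ and not of $\FD(Z_t)$. By \eqref{eq:count}, some junction of
$\FD(Z_t)$ must be missing from $\FD(Z')$. Its circumdisk contains $Z_t$ but
not $Z'$, so it misses a vertex of $\tau$ that is not in $Z_t$. This vertex
belongs to $Z_{t+1}$.

It follows that $Z_3$ contains all three vertices of every junction of
$\FD(X)$. These junctions thus appear in $\FD(Z_3)$, and by \eqref{eq:count}
it has no others. We have $|Z_3|=O(\sqrt S\log^3 S)$, so we find them in
$O(\sqrt S\log^4 S)=O(S^{2/3})$ time.

\medskip\noindent\emph{Building the index.}
A side of a junction of $\FD(X)$ is either a marked edge, or a diagonal with a
marked edge on each of its two sides. Cut $\conv X$ along all such diagonals.
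Call these diagonals and the marked edges \emph{special}.

Every face has at least one special edge. Suppose that a face has three or
more, and pick three. The face is a union of triangles of $\FD(X)$. The paths
between the three edges in its dual tree meet at a triangle that has a special
edge beyond each side, and hence also a marked edge beyond each side. This
triangle is a junction, and so it is the whole face. Therefore no face has
more than three special edges.

Every vertex of a face is connected to an endpoint of one of its special edges
by a (possibly empty) chain of unmarked edges of $\conv X$. So it lies in the
same block as this endpoint. We let the face point to the $O(1)$ pieces of $X$
in the blocks of these endpoints. The dual tree of the faces, and the special
edges of each face, are determined by the cyclic order of the $O(K)$
endpoints. We compute them in $O(K\log K)$ time, and take a balanced
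decomposition.
\end{proof}

\begin{lemma}
\label{lem:part}
Let $X$ be a part of a bundle of size $S$, given with its index. For an array
$Y^*$ of at most $m$ points that is monotone for $X$, we can compute
$D(X,Y^*)$ in $O(\cost(m,S))$ time.
\end{lemma}

\begin{proof}
Route $Y^*$ through the index, using Lemma~\ref{lem:batch}. Scan $Y^*$ in
order, and append each point to the lists of the $O(1)$ pieces named by its
leaf. One of these pieces contains a farthest point of $X$ from it. The list
of a piece $X_i$ is a subsequence of $Y^*$ of some length $m_i$, where
$\sum_i m_i=O(m)$. Route each nonempty list through the full search tree of
its piece, and check the three vertices at each leaf that a point reaches. By
Lemma~\ref{lem:batch} and \eqref{eq:jensen}, this takes
$O(\sum_i\cost(m_i,|X_i|))=O(\cost(m,S))$ time.
\end{proof}

\subsection{Managing Active Nodes}
\label{sec:active}

We still have to sort the blocks in linear time, and to avoid storing all of
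them at once. For this we sweep the scales upward, and retire a node a
constant number of scales after its parent appears. Har-Peled and \"Ung\"or
\cite{HU05} deactivate vertices in a similar way in Delaunay refinement.

A node $u$ other than the root is \emph{activated} at time $\sigma(u)$, and
\emph{retired} at time $2c_1\sigma(\parent(u))$. We sort these events, with
children before parents in case of a tie. Before resolving a node pair of
length $\ell$, we execute all the pending events of time at most $\ell$. Both
nodes of the pair are then active, by Lemma~\ref{lem:wspd}(ii) and (iii).

An active node has a list of its blocks. A block is stored, with its points
sorted by $x$-coordinate, as long as some active node uses it. The pieces of a
block are stored with it, and the indices of a bundle are stored with its last
block.

\begin{lemma}
\label{lem:active}
Maintaining the blocks, the pieces and the indices takes $O(n\log n)$ time in
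total, and $O(n)$ space.
\end{lemma}

\begin{proof}
When an internal node is activated, its children are active. It inherits a
prefix of the blocks of its heavy child. Its new blocks consist of the points
in the other blocks of the heavy child, and the points of the light child.
Blocks of one node have distinct powers of two as sizes, so they can be merged
in linear time, smallest first. We merge the relevant blocks of each child,
merge the two results, and distribute the points to the new blocks in one
scan. This takes time linear in the size of the new blocks, plus $O(\log n)$.

The nodes that share a block are consecutive on a heavy path, so each block is
created once. Its pieces are built once, in linear time. By
Lemma~\ref{lem:index} and \eqref{eq:last}, the same is true of the indices
stored with it. The time bound now follows from Lemma~\ref{lem:blocks}.

At time $t$, consider the active nodes that contain a given point. All of
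them, except for the lowest one, have $t/(2c_1)\le\sigma\le t$. Since $\sigma$
drops by half every two levels, there are $O(1)$ of them. So the active nodes
have total size $O(n)$, and the storage is linear in this size.
\end{proof}

\subsection{Resolving a Node Pair}

\begin{lemma}
\label{lem:resolve}
A node pair with $m=|P_v|\le N=|P_u|$ can be resolved in
$O(\cost(m,N)+\log n)$ time and $O(m+\log n)$ additional space, not counting
the work in Lemma~\ref{lem:active}.
\end{lemma}

\begin{proof}
Merge the blocks of $v$ into a sorted list, and split it into $O(1)$ sets $Y$
according to the current clusters. For each of them, compute the sequence
$Y^*$ of Lemma~\ref{lem:front}. This takes $O(m)$ time.

Each bundle of $u$ is larger than all the later ones together. So the bundles
with fewer than $m$ points form a suffix of $P_u$, of size less than $2m$.
Merge its blocks, split it according to the current clusters, and build a full
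search tree for each resulting set $X$. Lemma~\ref{lem:batch} then gives all
the values $D(X,Y)$ for these sets. This also takes $O(m)$ time.

For each of the other bundles, apply Lemma~\ref{lem:part} to each of its
$O(1)$ parts $X$ and to each sequence $Y^*$. Let $2^{b_1}>2^{b_2}>\cdots$ be
the sizes of the first blocks of these bundles, and let
$a_i=\max(0,b_i-\log m)$. The $i$th bundle has fewer than $2^{b_i+1}$ points,
so it takes $O(m(1+a_i))$ time. The $b_i$ are distinct integers in
$(\log m-1,\log N]$, so there are at most $2+\log(N/m)$ of them. By the
definition of bundles, $b_{i+2}\le\frac23b_i$, and hence
$a_{i+2}\le\frac23a_i$. Thus $\sum_i a_i\le6a_1\le6\log(N/m)$, and the total
time is $O(\cost(m,N))$.

The sets $X$ partition $P_u$, and each of them lies in one current cluster,
which we identify from any one of its points. Adding sizes and taking maxima
within each cluster resolves the node pair.
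\end{proof}

\subsection{Analysis}

By Lemma~\ref{lem:main}, Algorithm~\ref{alg:main} is correct, and its own
bookkeeping takes $O(n\log n)$ time. By Lemma~\ref{lem:active}, so does the
construction of all the search structures. There are $O(n)$ node pairs, so by
Lemmas~\ref{lem:resolve} and~\ref{lem:budget} they are resolved in
$O(n\log n)$ time in total. All three use linear space. Together with the
lower bound from Section~\ref{sec:background}, this gives our main result.

\begin{theorem}
\label{thm:plane}
The exact complete linkage clustering of any $n$ points in the Euclidean plane
can be computed deterministically in $O(n\log n)$ time and $O(n)$ space. The
running time is optimal in the algebraic computation tree model.
\end{theorem}

\section{Higher Dimensions}
\label{sec:higher}

Section~\ref{sec:pairs} and Lemma~\ref{lem:blocks} hold in every fixed
dimension, and they reduce complete linkage to two static problems. Let $T(n)$
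bound the time for computing the diameter of $n$ points in $\R^d$. Let $F(n)$
bound the time for finding the farthest red point from every blue point, among
$n$ red and blue points in $\R^d$. We assume that $T(n)/n$ and $F(n)/n$ are
nondecreasing, and that $\Phi\ge2$.

\begin{lemma}
\label{lem:higher}
Complete linkage in $\R^d$ can be computed in $O(n\log n+T(n)\log\Phi)$ time,
and also in $O(F(n)\log^2 n)$ time.
\end{lemma}

\begin{proof}
For nonempty $X\subseteq P_u$ and $Y\subseteq P_v$, Lemma~\ref{lem:wspd}(ii)
gives $D(X,Y)=\diam(X\cup Y)$. So, by Lemma~\ref{lem:main}, a node pair is
resolved by $O(1)$ diameter computations on subsets of $P_u\cup P_v$. The
lengths fall into $O(\log\Phi)$ ranges of the form $[t,2t]$. By
Lemma~\ref{lem:wspd}(iv), a point takes part in $O(1)$ node pairs of each
range. Hence the instances have total size $O(n\log\Phi)$, and each has size
at most $n$. This proves the first bound.

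For the second bound, let $Q_\beta$ be the union of the sets $P_v$, over all
node pairs $\{u,v\}$ in which $\beta$ is a block of the larger node $u$. These
sets do not depend on the clustering, so we list them in advance. A node has
$O(\log n)$ blocks, and so $\sum_\beta|Q_\beta|=O(n\log^2 n)$ by
Lemma~\ref{lem:budget}. When $\beta$ is first needed, split it into $O(1)$
pieces as before, and find the farthest point of each piece from every point
of $Q_\beta$. Each instance has at most $n$ points, and by
Lemma~\ref{lem:blocks} their total size is $O(n\log^2 n)$. A node pair is then
resolved by reading $O(|P_v|\log n)$ stored answers.
\end{proof}

In three dimensions, $T(n)=O(n\log n)$ deterministically \cite{Ram01}. For
$d\ge3$ and any $\varepsilon>0$, the algorithm of Agarwal, Matou\v{s}ek and
Suri \cite{AMS92} has expected running time
$F(n)=O(n^{2-2/(\lceil d/2\rceil+1)+\varepsilon})$.

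\begin{theorem}
The exact complete linkage clustering of $n$ points of spread $\Phi$ in $\R^3$
can be computed deterministically in $O(n\log n\log\Phi)$ time. For every
fixed $d\ge3$ and $\varepsilon>0$, it can be computed for any $n$ points in
$\R^d$ in $O(n^{2-2/(\lceil d/2\rceil+1)+\varepsilon})$ expected time.
\end{theorem}

The height of the last merge is the diameter of $P$. So, for inputs of
polynomial spread, Lemma~\ref{lem:higher} places the complexity of complete
linkage between that of computing their diameter and $O(T(n)\log n)$.

\section{Conclusions}
\label{sec:conclusions}

We showed that exact complete linkage in the Euclidean plane has complexity
$\Theta(n\log n)$, the same as single linkage. The main remaining question is
in three dimensions. Our bound there is near-linear when $\log\Phi$ is
polylogarithmic in $n$, but for arbitrary real inputs we only prove
$O(n^{4/3+\varepsilon})$. The costly case is a large cluster that is queried
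from geometrically growing distances. By Lemma~\ref{lem:higher}, any faster
algorithm for red-blue farthest neighbors would carry over.

The constant that we prove in Lemma~\ref{lem:packing} is very large, even in
the plane. The algorithm never uses its value, and pays only for the clusters
that actually come close to each other. It would be interesting to find the
true constant, and to see whether the method is competitive in practice.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
Notation & Meaning\\
\hline\hline
$D(A,B)$ & Largest distance between a point of $A$ and a point of $B$.\\
$\Cl(t)$ & Partition after all merges of height at most $t$.\\
$\Phi$ & Spread of the input.\\
\hline
$P_u$, $\sigma(u)$ & Points of a node, and the longest side of their bounding
box.\\
$\ell(u,v)$ & Length of a node pair.\\
$\cost(m,N)$ & $m\log(2+N/m)$.\\
\hline
$\FD(X)$ & Farthest-point Delaunay triangulation of $X$.\\
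$\gamma$ & Balance constant of a search tree.\\
\hline
block & Interval of $P_u$ given by one binary digit of $|P_u|$.\\
bundle & Blocks of sizes $2^b$ with $(3/2)^j\le b<(3/2)^{j+1}$.\\
piece, part & Points of a block, or a bundle, in one cluster at its first
use.\\
\hline
\end{tabular}
\caption{Summary of notation.}
\label{tab:notation}
\end{table}

\end{document}
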